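\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\eps{\varepsilon}
\def\op{{\rm op}}\def\Id{{\rm Id}}\def\FL{{\rm FL}}
\def\LL{\mathcal L}\def\DD{\mathcal D}\def\UU{\mathcal U}\def\RR{\mathcal R}
\def\la{\langle}\def\ra{\rangle}

\title{A sharp Egorov theorem for avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semiclassical Schr\"odinger systems whose two eigenvalue surfaces have a gap of size $\delta$ along a hypersurface. Fermanian Kammerer and Lasser approximated the dynamics by a surface hopping semigroup, with a time-averaged error $O(\eps^{1/32})$. We show that the exact order of this error is $\eps^{1/2}$, and that a symmetric hopping rule achieves the error $O(\eps)$ of adiabatic theory, uniformly in $\delta$. The estimates hold in operator norm, at fixed time and for repeated passages, provided that the two modes do not reach the crossing together. Examples show that neither rate can be improved and that this proviso cannot be dropped.
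\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}
i\eps\partial_t\psi_t=H\psi_t,\qquad H=-\tfrac{\eps^2}{2}\Delta_q+V(q),
\end{equation}
in $L^2(\R^d,\C^2)$. The potential $V=\alpha\,\Id+V_0$ is smooth and real symmetric, $V_0$ is trace-free, and the derivatives of $V$ of order at least two are bounded. We write $U(t)=e^{-itH/\eps}$ for the propagator, $\lambda^\pm=\alpha\pm g/2$ for the eigenvalues of $V$, and $\Pi^\pm$ for its eigenprojectors. The Hamiltonian flow of $\Lambda^\pm=\frac12|p|^2+\lambda^\pm(q)$ is denoted by $\Phi_\pm^t$.

\subsection{Wigner transforms}
Let $M=\R^{2d}\times\{+,-\}$; the label $j=\pm$ is called the mode. With a function $a=(a_+,a_-)$ on $M$ we associate
\[
\widehat a=\op(a_+\Pi^++a_-\Pi^-),
\]
where $\op$ is the semiclassical Weyl quantization. The diagonal part $w^\eps(\psi)$ of the Wigner transform of $\psi$ is determined by $(w^\eps(\psi),a)=\la\widehat a\psi,\psi\ra$. It contains, for example, the level populations.

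\subsection{Egorov's theorem and surface hopping}
If the gap $g$ is bounded below, $w^\eps(\psi_t)$ is transported by $\Phi^t_\pm$ up to $O(\eps)$; see \cite{BG}. This fails when $g$ becomes of order $\sqrt\eps$ or smaller, since Landau--Zener transitions then occur at leading order. For wave packets at avoided crossings they were computed in \cite{HJ,Ro}. For general data at conical intersections they were described in \cite{FG02,LT}, and with an error $O(\eps^{1/8})$ in \cite{FL08}.

The closest result to ours is that of Fermanian Kammerer and Lasser \cite[Theorem 2.3]{FL17}. They combine classical transport with random hops into a semigroup and prove an error bound $O(\eps^{1/32})$, uniformly in the minimal gap. They remark that additional derivative bounds would give $O(\eps^{1/8})$. Their estimate is averaged in time. It concerns data on one mode, one passage through the crossing, and observables supported away from it. Later work treats wave packets at conical intersections \cite{FGH,Cu} and at smooth crossings \cite{FLR}. We know of no improvement of the bound of \cite{FL17}.

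\subsection{Aim and organisation of the paper}
Our aim is to find the optimal rate. We work with the following potentials, where trace-free symmetric matrices carry the scalar product $\la A,B\ra=\frac12{\rm tr}AB$.

\begin{definition}\label{def}
Let $\Omega\subset\R^d$ be open and $0\le\delta\le1$. We say that $V$ has a gap of size $\delta$ along $S$ if $g>0$ outside $\Omega$ and
\[
V_0=\beta E_1+\delta\gamma E_2\quad\text{on }\overline\Omega .
\]
Here $\beta$ and $\gamma>0$ are smooth functions, $(E_1,E_2)$ is a smooth orthonormal frame, and $\nabla\beta\ne0$ on $S=\{\beta=0\}$.
\end{definition}

We fix $\Omega$ and a family $\mathcal V$ of such potentials, with uniform bounds on the derivatives of $V$ of order at least two. We assume that the set of data $(V,\delta,\beta,\gamma,E_1,E_2)$ is compact for local $C^\infty$ convergence. A family depending smoothly on $\delta\in[0,1]$ is an example.

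\begin{remark}
The potentials of \cite[Definition 1.2]{FL17} have this form near their minimal gap set $\{y_1=0\}$. There $V_0=y_1V_1(y)+V_2(y')$ with $V_1$ invertible, and $g$ attains its minimum $\delta$ on $\{y_1=0\}$. Hence $|V_2|=\delta/2$ and $V_2(y')\perp V_1(0,y')$. Put $E_1=V_1/|V_1|$ and orient $E_2$ so that $V_2(y')=\frac\delta2E_2(0,y')$. Then
\[
\beta=y_1|V_1|+\tfrac\delta2\la E_2(0,y'),E_1(y)\ra,\qquad \gamma=\tfrac12\la E_2(0,y'),E_2(y)\ra .
\]
For small $\delta$ and $|y_1|$, these data are controlled by the derivatives of $V_1$ and a lower bound for $|\det V_1|$. Definition~\ref{def} also allows the gap to vary along $S$.
\end{remark}

As in \cite{FG02,CdV1,FL17}, we reduce the system microlocally to a Landau--Zener model. The gain comes from two sources. We carry the normal form to high order in $\eps+\delta$, and find that the squared coupling has no terms of size $\delta^3$ or $\eps\delta$. We then use the model at a fixed distance from the crossing, with its adiabatic phases, so that no matching in a shrinking zone is needed.

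Section~\ref{sec:result} states the results. Section~\ref{sec:transport} deals with classical transport and localization, and Section~\ref{sec:normal} with the normal form. The main theorems are proved in Section~\ref{sec:proof}, and their optimality in Section~\ref{sec:ex}. The appendix contains the proof of classical transport.

\section{An Egorov theorem}\label{sec:result}

\subsection{The random trajectories}
Let $\delta>0$. On the mode $j$, a random trajectory follows $\Phi^t_j$. If $\delta>\eps^{3/8}$, it never changes mode. Otherwise, whenever it crosses $S$ at a point $(q,p)$, it hops to $(q,p',-j)$ with a certain probability. The rule of \cite{FL17} is
\begin{equation}\label{ruleFL}
p'=p+jg\frac p{|p|^2},\qquad T^\FL_\eps=\exp\Big(-\frac\pi{4\eps}\,\frac{g^2}{|\det(p\cdot\nabla V_0)|^{1/2}}\Big).
\end{equation}
In the \emph{symmetric rule}, $p'$ is the solution of $|p'|^2=|p|^2+2jg$ on the line $p+\R\nabla\beta$ that is closest to $p$, and
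\begin{equation}\label{rule}
T_\eps=\exp\Big(-\frac\pi{4\eps}\,\frac{g^2}{|\bar p\cdot\nabla\beta|}\Big),\qquad \bar p=\frac{p+p'}2 .
\end{equation}

\begin{remark}
The symmetric rule conserves energy, and it gives the same probability to a hop and to its time reverse. Its ingredients have antecedents in chemical physics. To leading order, $\nabla\beta$ is the direction of the non-adiabatic coupling vector, along which momenta are commonly adjusted \cite{TP,He}. Moreover $g\nabla^2g=4\nabla\beta\otimes\nabla\beta+O(\delta^2)$ on $S$. So \eqref{rule} is essentially the formula of Belyaev and Lebedev \cite{BL,BLT}, evaluated at the mean momentum.
\end{remark}

\subsection{The semigroups}
For $x\in M$, let $\LL^ta(x)$ be the expectation of $a$ at time $t$ along the trajectory issued from $x$, under the symmetric rule. The rule \eqref{ruleFL} defines $\LL^t_\FL a$ in the same way. For the potentials of \cite{FL17} and the transversal trajectories considered below, $\LL^t_\FL$ is the semigroup of that paper.

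\subsection{The result}
Fix $T>0$, a compact set $K\subset M$, and a real function $\chi\in C_c^\infty(M)$ supported in $K$. The assumptions only concern the members of $\mathcal V$ with $\delta=0$. For such a potential, a \emph{path} is a curve in $M$ that starts in $K$, is continuous in $(q,p)$, follows $\Phi_j^t$ while $q\notin S$, and may change mode when $q\in S$.

\subsubsection*{Transversality (H1)} No point of $K$ lies over $S$. During $[0,T]$, the quantity $|p\cdot\nabla\beta|$ has a positive lower bound at the points where paths meet $S$.

\subsubsection*{No simultaneous arrival (H2)} During $[0,T]$, no two paths arrive on different modes at the same point $(q,p)$, $q\in S$, at the same time.

\medskip
Condition (H2) is automatic if $K$ lies on one mode and each path meets $S$ at most once, which is the situation of \cite{FL17}.

\begin{theorem}\label{main}
Assume (H1) and (H2), and let $\mathcal B$ be a bounded subset of $C_c^\infty(M)$. There are $C,c_0,\eps_0>0$ such that for all $V\in\mathcal V$ with $\delta>0$, all $\eps\le\eps_0$, all $t\in[0,T]$, and all $a\in\mathcal B$ that vanish to infinite order over $S$,
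\begin{align}
\big\|\widehat\chi\,U(t)^*\widehat a\,U(t)\,\widehat\chi-\widehat{\chi^2\LL^ta}\big\|&\le C\eps,\label{est1}\\
\big\|\widehat\chi\,U(t)^*\widehat a\,U(t)\,\widehat\chi-\widehat{\chi^2\LL_\FL^ta}\big\|&\le C\big(\eps+\delta e^{-c_0\delta^2/\eps}\big).\label{est2}
\end{align}
\end{theorem}

The right-hand side of \eqref{est2} is $O(\sqrt\eps)$ uniformly in $\delta$. In terms of Wigner transforms, \eqref{est1} gives
\begin{equation}\label{wigner}
\big|(w^\eps(\psi_t),a)-(w^\eps(\psi_0),\chi^2\LL^ta)\big|\le C\big(\eps+\|\psi_0-\widehat\chi\psi_0\|\big)
\end{equation}
for every $\psi_0$ with $\|\psi_0\|\le1$. The last term measures the localization of the data, and replaces the tolerances $O(\eps^{1/32})$ in assumption (A0) of \cite{FL17}. Observables supported away from $S$, however close to it, are admissible. After averaging in time, no condition on the observable is needed.

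\begin{theorem}\label{avg}
Assume (H1) and (H2), and let $\vartheta\in C^\infty(\R)$ be supported in $[0,T]$. For all $V\in\mathcal V$ with $\delta>0$, all $\eps\le\eps_0$ and all $a\in\mathcal B$,
\[
\Big\|\int\vartheta(t)\Big(\widehat\chi\,U(t)^*\widehat a\,U(t)\,\widehat\chi-\widehat{\chi^2\LL_\FL^ta}\Big)dt\Big\|\le C\sqrt\eps .
\]
The same holds for $\LL^t$.
\end{theorem}

In the next statement, the error is the left-hand side of \eqref{wigner} or its analogue for $\LL^t_\FL$, for data with $\|\psi_0-\widehat\chi\psi_0\|=O(\eps)$.

\begin{theorem}\label{sharp}
Let $d=1$ and $V=R\left(\begin{smallmatrix}q&\delta\\\delta&-q\end{smallmatrix}\right)R^T$, where $R(q)$ is the rotation by an angle $\varsigma\in C_c^\infty(\R)$.
\begin{enumerate}
\item If $\varsigma=0$ and $\delta=\sqrt\eps$, there is an instance of Theorem~\ref{main} in which the error of $\LL^t_\FL$ is $\frac\pi8e^{-\pi/2}\sqrt\eps+O(\eps)$, with constant sign on a time interval.
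\item If $\varsigma'(0)\ne0$ and $\delta=\eps^2$, there is an instance in which the error of $\LL^t$ is at least $c_0\eps$.
\item If $\varsigma=0$ and $\delta=\sqrt\eps$, there are data satisfying (H1) but not (H2) for which neither error tends to zero.
\end{enumerate}
\end{theorem}

Thus the rates in Theorem~\ref{main}, and the rate for $\LL^t_\FL$ in Theorem~\ref{avg}, are optimal. We do not treat trajectories tangent to $S$ or conical intersections, and we do not compute the interference terms that appear when (H2) fails.

\section{Classical transport and localization}\label{sec:transport}

\subsection{Conventions}
We treat both rules together and write $\LL^t$ for either semigroup. We put $\eta=\eps$ for the symmetric rule and $\eta=\eps+\delta e^{-c_0\delta^2/\eps}$ for \eqref{ruleFL}, with $c_0$ small.

We may take $a$ real, so that the operators to be estimated are self-adjoint. It then suffices to consider a sequence of parameters $(\eps,V,t,a)$ with $\eps\to0$ and of unit vectors $\psi^\circ$, and to bound the quadratic form at $\psi^\circ$ along a subsequence. We omit the index, assume that $t$ and the data of $V$ converge, and set
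\[
\psi_t=U(t)\widehat\chi\,\psi^\circ .
\]
If $\delta$ has a positive limit, there are eventually no hops, and both theorems follow from Proposition~\ref{adiab} below. So we assume $\delta\to0$.

Paths, and the location of a fixed point relative to $S$, refer to the limit potential. By (H1), the paths form a compact set and meet $S$ a bounded number of times. Hence (H1) and (H2) persist when $T$ is slightly increased, which we do.

A symbol is \emph{bounded} if each of its derivatives is bounded along the sequence. For symbols, $O(r)$ means $r$ times a bounded symbol, unless we say ``pointwise''. For operators and vectors it refers to $L^2$ norms. We use $\{f,f'\}=H_ff'=\nabla_pf\cdot\nabla_qf'-\nabla_qf\cdot\nabla_pf'$ and the standard calculus of \cite{DS,Zw}.

The rescaled Calder\'on--Vaillancourt theorem bounds $\|\op(b)\|$ by a finite sum of terms $\eps^{k/2}\sup|\nabla^kb|$. Since $\sqrt\eps\sup|\nabla b|\lesssim\sup|b|+\eps\sup|\nabla^2b|$, we get
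\begin{equation}\label{CV}
\|\op(b)\|\lesssim\sup|b|+\eps\qquad\text{for bounded }b .
\end{equation}
Bounded symbols therefore need only be compared pointwise.

\subsection{The trajectories}
A point over $S$ is \emph{transversal} if $p\cdot\nabla\beta\neq0$. Near such a point we always assume $p\cdot\nabla\beta>0$, changing the signs of $\beta$ and $E_1$ if necessary. It has two incoming and two outgoing \emph{branches}, one of each on either mode.

\begin{lemma}\label{class}
\begin{enumerate}
\item[(a)] Random trajectories issued from $K$ converge, along subsequences, to paths.
\item[(b)] Consider trajectories of bounded duration, with a prescribed sequence of modes, which approach $S$ only near transversal points. If both end points stay away from $S$, the final point and the probability are bounded symbols in the initial point.
\item[(c)] If instead $g\ge r$ at both end points, their derivatives of order $k$ are pointwise $O(r^{-M_k})$, with universal exponents $M_k$.
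\end{enumerate}
\end{lemma}

\begin{proof}
Only the passage near a transversal point needs an argument. Take coordinates $q=(x,x')$ with $x=\beta$ and dual variables $(\xi,\xi')$. Let $\tau$ be dual to $t$, and put $u=(t,x',\tau,\xi')$. Since $\partial_\xi\frac12|p|^2=p\cdot\nabla\beta>0$, the equation $\tau+\Lambda^j=0$ is solved by $\xi=\Xi(x,u,jg)$, with $\Xi$ bounded and $g=2\sqrt{x^2+\delta^2\gamma^2}$.

With $x$ as time, $u$ solves Hamilton's equations for $-\Xi(x,u,jg)$. All $u$-derivatives of $g$ are bounded and converge uniformly, and $k\ge1$ further $x$-derivatives are pointwise $O(g^{1-k})$. Hence the solution $u(x;x_0,u_0)$ converges, and
\begin{equation}\label{uflow}
\partial_{u_0}^ku,\quad \partial_x\partial_{u_0}^ku,\quad\partial_{x_0}\partial_{u_0}^ku\quad\text{are uniformly bounded for every }k .
\end{equation}
Its other derivatives are bounded by powers of $1/g$ at the two ends. Also, $dt/dx$ is bounded above and below, so we can return to the time $t$.

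Hops occur at $x=0$. The symmetric hop does not change $u$, and \eqref{ruleFL} changes it by $O(\delta)$. Both probabilities have the form $\exp(-\delta^2f(u)/\eps)$, with $f$ bounded and bounded below by a positive constant, so they are bounded symbols. The three assertions follow.
\end{proof}

The following form of the adiabatic theorem is proved in the appendix.

\begin{proposition}\label{adiab}
There is $\nu\in(0,\frac14)$, depending only on $d$, with the following property. Let $a$ be a bounded symbol with support in a fixed compact set, and put $c(t)=a\circ\Phi_j^{t_1-t}$ for $t_0\le t\le t_1$. Assume that the trajectories in the support of $c$ approach $S$ only near transversal points, and that $g\gtrsim\eps^\nu$ on them. Assume also that $c/g^2$ and its $p$-derivatives are bounded at $t=t_0,t_1$. Then
\[
U(t_1-t_0)^*\op(a\Pi^j)\,U(t_1-t_0)=\op(c(t_0)\Pi^j)+O(\eps).
\]
This holds in particular if $g$ is bounded below on these trajectories.
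\end{proposition}

\subsection{Localization}
Call $(t_0,\rho_0)\in\R\times\R^{2d}$ \emph{empty} if $\op(c)\psi_t=O(\eps)$ in $L^2_{t,q}$ for $t$ near $t_0$, for some $c\in C_c^\infty$ with $c(\rho_0)\ne0$. If $\rho_0$ is not over $S$, we call $(t_0,\rho_0,j)$ empty if this holds for $\op(c\Pi^j)$. Over $S$ we ignore the mode.

Emptiness is an open condition. Away from $S$ it is invariant under $\Phi_j^t$, by Proposition~\ref{adiab}. For a smaller cut-off, the bound holds at each fixed $t$ near $t_0$. This follows from Proposition~\ref{adiab} away from $S$, and from $[H,\op(c)]=O(\eps)$ for scalar $c$ over $S$.

For a matrix symbol $Q(t,q,p)$, put
\[
\DD Q=\partial_tQ+p\cdot\nabla_qQ-\tfrac12(\nabla V\cdot\nabla_pQ+\nabla_pQ\cdot\nabla V).
\]
The next lemma is a standard positive commutator estimate.

\begin{lemma}\label{poscom}
Let $\phi(t,\rho)$ be real and smooth near a compact set $D$, with $\DD\phi$ positive definite on $D$. If $\partial D\cap\{\phi\le0\}$ consists of empty points, then so does $D\cap\{\phi<0\}$.
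\end{lemma}

\begin{proof}
For small $\epsilon>0$, choose a cut-off $b_0$ supported in the interior of $D$ and equal to $1$ on $D\cap\{\phi\le\epsilon\}$, except within a compact set of empty points. Put $b=b_0\,e^{1/(\phi-\epsilon)}\mathbf 1_{\phi<\epsilon}$. Then
\[
\DD(b^2)=-B^2+B',\qquad B=b\,(\epsilon-\phi)^{-1}(2\DD\phi)^{1/2},
\]
where $B'$ is supported in empty points. Integrating $\frac d{dt}\la\op(b^2)\psi_t,\psi_t\ra$ over $\R$ gives
\[
\|\op(B)\psi\|^2\lesssim\eps\|\op(\tilde b)\psi\|^2+\eps^2\quad\text{in }L^2_{t,q},
\]
for any cut-off $\tilde b$ equal to $1$ near the support of $b$. So $\psi=O(\sqrt\eps)$ microlocally on $D\cap\{\phi<\epsilon\}$. Repeating the argument with $\epsilon=0$ gives $O(\eps)$.
\end{proof}

Let $\RR\subset[0,T]\times M$ be the compact set of points that lie on paths, and let $Y$ be its projection to $\R^{2d}$.

\begin{proposition}\label{loc}
Every point of $([0,T]\times M)\setminus\RR$ is empty. If $\chi_0\in C_c^\infty(\R^{2d})$ equals $1$ near $Y$, then $\psi_t=\op(\chi_0)\psi_t+O(\eps)$.
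\end{proposition}

\begin{proof}
We first show that a transversal point $(t_*,\rho_*)$ is empty if both its incoming branches are. By flow invariance, all nearby points with $\beta<0$ are empty. Since $\DD\beta=p\cdot\nabla\beta>0$, Lemma~\ref{poscom} applies on a small ball of radius $r$ around $(t_*,\rho_*)$, with $\phi=\beta+|(t,\rho)-(t_*,\rho_*)|^2-r^2/2$.

For small times, the proposition follows by applying Proposition~\ref{adiab} to $U(t)\widehat\chi U(t)^*$. Suppose that it holds up to time $t_1$. Choose a neighbourhood $\mathcal N$ of $Y$ and $h>0$ so small that backward trajectories of duration $h$ from $\mathcal N$ meet $S$ at most once, and transversally.

Let $\rho_0\notin\mathcal N$ and $r=\frac13{\rm dist}(\rho_0,Y)$. On $\overline B(\rho_0,2r)$ we have $|p|+|\nabla V|\lesssim r$. For $h$ small, independently of $\rho_0$ and $t_1$, Lemma~\ref{poscom} therefore applies to
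\[
\phi=|\rho-\rho_0|^2-r^2+r^2(t-t_1)/h,\qquad D=[t_1,t_1+2h]\times\overline B(\rho_0,2r).
\]
So $(t,\rho_0)$ is empty for $t_1\le t<t_1+h$.

Now take $(t,\rho,j)\notin\RR$ with $\rho\in\mathcal N$ and $t_1<t<t_1+h$. Follow it backwards to time $t_1$, along both incoming branches if $S$ is met. The end points are not in $\RR$, so they are empty. Flow invariance, the first paragraph and openness show that $(t,\rho,j)$ is empty. Induction proves the first assertion.

The second follows from Duhamel's formula, because $[H,\op(\chi_0)]\psi_t=O(\eps^2)$.
\end{proof}

\section{Reduction to a Landau--Zener model}\label{sec:normal}

In this section $\delta\le\eps^\nu$, and we put $\mu=\eps+\delta$. We work in $T^*\R^{1+d}$ near a transversal point with $\ell:=\tau+\frac12|p|^2+\alpha=0$. The solution satisfies $P\psi=0$, where $P=\eps D_t+H$ has the symbol $P_0=\ell+V_0$.

\subsection{The normal form}
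Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Choose an orthogonal matrix $R(q)$ with $R^TE_1R=Z$ and $R^TE_2R=X$.

We start from the coordinates used in \cite{FG02,FL17}. Since $\{\ell,\beta\}=p\cdot\nabla\beta>0$, there is a function $m>0$ with $\{m\ell,m\beta\}=1$ near our point \cite[Lemma 21.3.4]{Ho}. By Darboux's theorem, $\sigma=m\ell$ and $s=m\beta$ extend to symplectic coordinates $(s,z,\sigma,\zeta)$, with $(z,\zeta)\in\R^{2d}$. Let $\kappa_0$ be the inverse of the coordinate map. Both constructions consist in solving differential equations, so $m$ and $\kappa_0$ are bounded. With $A_0=m^{1/2}R$, we have
\begin{equation}\label{start}
(A_0^TP_0A_0)\circ\kappa_0=L_0+\delta\,(m\gamma)\circ\kappa_0\;X,\qquad
L_\omega:=\begin{pmatrix}\sigma+s&\omega\\\bar\omega&\sigma-s\end{pmatrix}.
\end{equation}

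Fix $N$ with $(N-1)\nu\ge3$. The next proposition is a version with parameters of Colin de Verdi\`ere's normal form \cite{CdV1,CdV2}. We give the proof because the precise size of the corrections is essential.

\begin{proposition}\label{nf}
Near the origin there are a real matrix $A=A_0+O(\delta)$, a canonical transformation $\kappa=\kappa_0+O(\delta^2)$ and a real function $\omega_0(z,\zeta)$ such that
\begin{equation}\label{clnf}
(A^TP_0A)\circ\kappa=L_{\omega_0}+O(\delta^N),\qquad \omega_0=\delta\,(m\gamma)\circ\kappa_0|_{s=\sigma=0}+O(\delta^3).
\end{equation}
There is also an elliptic Fourier integral operator $\mathcal A$ associated with $\kappa$ such that, microlocally near the origin and for scalar $b$,
\begin{equation}\label{qnf}
\mathcal A^*P\mathcal A=\op(L_\omega)+O(\eps^3),\qquad \mathcal A^*\op(b)\mathcal A=\op\big((bA^TA)\circ\kappa\big)+O(\eps).
\end{equation}
Here $\omega=\omega(z,\zeta)=\omega_0+i\eps\omega_1+O(\eps\mu)$, with $\omega_1$ real and bounded.
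\end{proposition}

\begin{proof}
\emph{The linearized equation.} For a Hermitian symbol $r$, we look for a matrix $B$, a real function $\varphi$ and a function $\omega'(z,\zeta)$ with
\begin{equation}\label{hom}
r+B^*L_0+L_0B+\{\varphi,L_0\}=L_{\omega'}-L_0 .
\end{equation}
Use the variables $\xi_1=\sigma+s$ and $\xi_2=\sigma-s$, so that $\{\varphi,\xi_1\}=2\partial_{\xi_2}\varphi$ and $\{\varphi,\xi_2\}=-2\partial_{\xi_1}\varphi$. Take
\[
\varphi=\tfrac12\int_0^{\xi_1}r_{22}(y,0,z,\zeta)\,dy-\tfrac12\int_0^{\xi_2}r_{11}(0,y,z,\zeta)\,dy,\qquad \omega'=r_{12}|_{\xi_1=\xi_2=0}.
\]
Then $r_{ii}+\{\varphi,\xi_i\}$ vanishes on $\{\xi_i=0\}$, so it equals $-2\xi_iB_{ii}$ with $B_{ii}$ real. Taylor's formula gives $r_{12}-\omega'=-\xi_1B_{12}-\xi_2\overline{B_{21}}$. This solves \eqref{hom}. The solution is of the same size as $r$, and it is real if $r$ is real. If $r$ is off-diagonal, then $\varphi=0$ and $B$ is off-diagonal.

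\emph{The classical steps.} Suppose that the symbol is $L_\omega+r$, real, with $\omega=O(\delta)$, $r=O(\delta^k)$ and $k\ge1$. Multiply it by $1+B^T$ on the left and by $1+B$ on the right, and compose with $\exp H_\varphi$. By \eqref{hom}, the result is $L_{\omega+\omega'}+O(\delta^{k+1})$. We start from \eqref{start} and make $N-1$ such steps, shrinking the neighbourhood when necessary.

In the first step $r$ is off-diagonal, so $\varphi=0$. The new remainder is the diagonal matrix $B^TL_0B+B^Tr+rB=O(\delta^2)$ plus $B^TrB=O(\delta^3)$. All later steps therefore have $\varphi=O(\delta^2)$ and $\omega'=O(\delta^3)$. This proves \eqref{clnf}.

\emph{The quantum steps.} There is a unitary Fourier integral operator $F$ with $F^*\op(b)F=\op(b\circ\kappa+O(\eps^2))$ for $b$ supported near our point; see \cite[\S2.2]{FG02} or \cite[Chapter 11]{Zw}. Since $A$ and $P_0$ are real, $F^*\op(A)^*P\op(A)F$ has the symbol
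\[
L_{\omega_0}+i\eps r_1+O(\eps^2)+O(\delta^N)
\]
with $r_1$ real. It is Hermitian, so $r_1$ is antisymmetric and hence off-diagonal. The term $O(\delta^N)=O(\eps^3)$ is negligible.

Apply \eqref{hom} to $r=i\eps r_1$, and multiply the operator by $\op(1+B)^*$ and $\op(1+B)$. This adds a purely imaginary term $i\eps\omega_1$ to $\omega_0$ and leaves a remainder $O(\eps\mu)$.

If the remainder is $O(\eps\mu^k)$ with $k\ge1$, solve \eqref{hom} again and use the factor $\op(1+B)e^{-i\op(\varphi)/\eps}$ and its adjoint. This changes $\omega$ by $O(\eps\mu^k)$ and leaves a remainder $O(\eps\mu^{k+1})$. After finitely many steps the remainder is $O(\eps^3)$.

Let $\mathcal A$ be the product of $\op(A)F$ and all these factors. As $\varphi=O(\eps)$, each factor is a pseudodifferential operator whose symbol is a scalar of modulus one up to $O(\eps)$. This gives the second identity in \eqref{qnf}.
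\end{proof}

\subsection{Arriving at the model}
Extend $\omega_0,\omega_1,\omega$ to $\R^{2d}$, keeping their bounds and $\omega_0\gtrsim\delta$. Put $G=\op(\omega)$, and let $\UU(s,s')$ be the unitary propagator of
\begin{equation}\label{model}
i\eps\partial_sv=\begin{pmatrix}s&G\\G^*&-s\end{pmatrix}v .
\end{equation}
For a scalar cut-off $c(z,\zeta)$, the commutator of $\op(c)$ with this matrix is $O(\eps\mu)$, and it is microlocalized in the support of $c$. We use Duhamel's formula and iterate it with nested cut-offs. Since $\mu\le2\eps^\nu$, we obtain
\begin{equation}\label{pseudo}
[\op(c),\UU]=O(\mu),\qquad \op(c)\,\UU\,(1-\op(\tilde c))=O(\eps^\infty)
\end{equation}
for bounded $s,s'$, whenever $\tilde c=1$ near the support of $c$.

\begin{lemma}\label{exact}
There is a solution $v$ of \eqref{model}, with $\|v(s)\|=O(1)$, such that $\mathcal A^{-1}\psi=v+O(\eps^2)$ microlocally near the origin.
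\end{lemma}

\begin{proof}
Here $\mathcal A^{-1}$ is a microlocal inverse. The function $\mathcal A^{-1}\psi$ solves $\op(L_\omega)\mathcal A^{-1}\psi=O(\eps^3)$ near the origin, so it is $O(\eps^3)$ where $L_\omega$ is elliptic. Let $v'$ be $\mathcal A^{-1}\psi$ multiplied by a cut-off in $\eps D_s$ equal to $1$ near $0$. Then $\op(\tilde c)\op(L_\omega)v'=O(\eps^3)$ for $s$ in a small interval and $\tilde c(z,\zeta)$ supported near $0$. Duhamel's formula and \eqref{pseudo} give
\[
\op(c)\big(v'(s)-\UU(s,s')v'(s')\big)=O(\eps^2).
\]
Define $v(s)$ as the mean of $\UU(s,s')v'(s')$ over $s'$ in this interval.
\end{proof}

\subsection{The Landau--Zener formula}
Fix a small $s_0>0$, and let $s\in[s_0,2s_0]$. For a number $\omega>0$, let $e_\pm(s')$ be real unit eigenvectors of $s'Z+\omega X$, continuous in $s'$, for the eigenvalues $\pm\sqrt{s'^2+\omega^2}$. Put
\[
\Theta(s',\omega)=\int_0^{s'}\sqrt{y^2+\omega^2}\,dy .
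\]
Write a solution of $i\eps\dot v=(s'Z+\omega X)v$ as $\sum_jc_j(s')e^{-ij\Theta/\eps}e_j(s')$. We use the classical solution of this equation by Weber functions \cite[\S II.B and Appendix A]{SAN}. It gives $c(+\infty)=\mathcal S(\lambda)c(-\infty)$ with $\lambda=\omega^2/\eps$, where, up to constant factors of modulus one,
\begin{gather*}
\mathcal S_{-j,j}=e^{-\pi\lambda/2},\qquad \mathcal S_{jj}=(1-e^{-\pi\lambda})^{1/2}e^{\pm i\varphi_S},\\
\varphi_S=\tfrac\pi4+\tfrac\lambda2\big(\log\tfrac\lambda2-1\big)+\arg\Gamma\big(1-\tfrac{i\lambda}2\big).
\end{gather*}
By Stirling's formula, $(\lambda\partial_\lambda)^n\mathcal S$ is bounded on $(0,\infty)$ for every $n$.

The equations for $c_\pm$ have the coefficients $\pm\frac12\omega(s'^2+\omega^2)^{-1}e^{\pm2i\Theta/\eps}$. One integration by parts gives $c(\pm s)=c(\pm\infty)+O(\eps)$, uniformly for $\omega\le1$. So the propagator $u(\omega)$ from $-s$ to $s$ satisfies
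\begin{equation}\label{scalarLZ}
\la u(\omega)e_j(-s),e_k(s)\ra=e^{-i(j+k)\Theta(s,\omega)/\eps}\,\mathcal S_{kj}(\omega^2/\eps)+O(\eps).
\end{equation}

We lift this formula to $\UU=\UU(s,-s)$, in the spirit of \cite{FG02,FG03}. Let $\widetilde\Pi^\pm(s)$ be the eigenprojectors of $sZ+\omega_0X$, and put
\[
\widetilde T=e^{-\pi\omega_0^2/\eps},\quad \widetilde w_{-j,j}=\widetilde T,\quad\widetilde w_{jj}=1-\widetilde T,\quad \widetilde\Psi_{kj}=\exp\big((j+k)H_{\Theta(s,\omega_0)}\big).
\]

\begin{proposition}\label{LZ}
For a bounded symbol $f(z,\zeta)$, and with $\Pi_{in}=\op(\widetilde\Pi^j(-s))$,
\[
\Pi_{in}\,\UU^*\op\big(f\widetilde\Pi^k(s)\big)\,\UU\,\Pi_{in}=\op\big(\widetilde w_{kj}\,(f\circ\widetilde\Psi_{kj})\,\widetilde\Pi^j(-s)\big)+O(\eps).
\]
\end{proposition}

\begin{proof}
With the polar decomposition $G=W|G|$, we have
\begin{equation}\label{blocks}
\UU=\begin{pmatrix}u_{11}(|G^*|)&Wu_{12}(|G|)\\u_{21}(|G|)W^*&u_{22}(|G|)\end{pmatrix}.
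\end{equation}

Suppose first that $\delta<\eps$, so that $G=O(\eps)$. Up to $O(\eps)$, the projectors $\widetilde\Pi^j(-s)$ and $\widetilde\Pi^{-j}(s)$ are the same coordinate projection. By \eqref{scalarLZ}, each diagonal block of $\UU$ is a constant of modulus one up to $O(\eps)$, and the other blocks are $O(\sqrt\eps)$. Since $\widetilde T=1+O(\eps)$ and $\widetilde\Psi_{-j,j}$ is the identity, the claim follows.

Now let $\delta\ge\eps$, so that $G/\delta$ is elliptic. Then $W$ is a unitary pseudodifferential operator with symbol $1+O(\eps/\delta)$. The off-diagonal entries of $\widetilde\Pi^\pm(\pm s)$ are $O(\delta)$. Hence conjugation by ${\rm diag}(W,1)$ changes the observables only by $O(\eps)$, and we may replace $G$ by $|G|$.

Because $\omega_1$ is real,
\[
G^*G=\delta^2\op\big(\omega_0^2/\delta^2+O(\eps+\eps^2/\delta^2)\big).
\]
Suppose that $(\omega\partial_\omega)^nh=O(\epsilon_h)$ for $\omega\sim\delta$ and all $n\ge1$. The functional calculus \cite[Chapter 8]{DS}, applied to $G^*G/\delta^2$, gives
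\begin{equation}\label{fc}
h(|G|)=\op\big(h(\omega_0)+\epsilon_h\,O(\eps+\eps^2/\delta^2)\big).
\end{equation}
We can take $\epsilon_h=\delta$ for the components of $e_\pm(\pm s)$, $\epsilon_h=\delta^2|\log\delta|$ for $\Theta(s,\cdot)$, and $\epsilon_h=\min(1,\delta^2/\eps)$ for $|\mathcal S_{kj}|^2$. In these three cases the error in \eqref{fc} is $O(\eps)$. With $\epsilon_h=1$, we see that $\mathcal S_{kj}(|G|^2/\eps)$ has a bounded symbol. It therefore commutes with operators with bounded scalar symbols up to $O(\eps)$.

By the spectral theorem, \eqref{scalarLZ} holds in operator norm with $|G|$ in place of $\omega$. It remains to compute
\[
\mathcal S_{kj}^*\,e^{i(j+k)\Theta(s,|G|)/\eps}\,\op(f)\,e^{-i(j+k)\Theta(s,|G|)/\eps}\,\mathcal S_{kj}.
\]
By the scalar Egorov theorem and \eqref{fc}, this is $\op(\widetilde w_{kj}\,f\circ\widetilde\Psi_{kj})+O(\eps)$.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

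\subsection{The Markov process in the new coordinates}
We keep the setting of Section~\ref{sec:normal}. Multiplication by $A^T$ and $A$ preserves the signature. Hence the sheet $\Sigma^j=\{\tau+\Lambda^j=0\}$ corresponds under $\kappa$ to the zero set of the eigenvalue $\ell^j$ of $(A^TP_0A)\circ\kappa$, where $\ell^+>\ell^-$. The gap of $L_{\omega_0}$ is $\gtrsim\delta$. So, by \eqref{clnf}, $\ell^j$ and its gradient agree pointwise with those of $\sigma+j\sqrt{s^2+\omega_0^2}$ up to $O(\delta^{N-1})=O(\eps^3)$. We use $(s,z,\zeta)$ as coordinates on $\Sigma^j$.

If $e$ is a unit null vector of $(A^TP_0A)\circ\kappa$, then $d\ell^j=|Ae|^2\,d(\tau+\Lambda^j)$ on $\Sigma^j$. Along the classical trajectories we therefore have, pointwise,
\begin{equation}\label{dtds}
\frac{dt}{ds}=|Ae|^2+O(\eps^3),\qquad \frac d{ds}(z,\zeta)=jH_{\sqrt{s^2+\omega_0^2}}+O(\eps^3).
\end{equation}

Start a random trajectory at $(-s,z,\zeta)\in\Sigma^j$. Let $w_{kj}(z,\zeta)$ be the probability that it leaves $S$ on the mode $k$, and let $\Psi_{kj}(z,\zeta)$ be its position when it then reaches the level $s$.

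\begin{lemma}\label{compare}
For a bounded symbol $f$, we have $w_{kj}\,f\circ\Psi_{kj}=\widetilde w_{kj}\,f\circ\widetilde\Psi_{kj}+O(\eta)$ pointwise.
\end{lemma}

\begin{proof}
The vector fields $H_{\sqrt{s^2+\omega_0^2}}$ are uniformly bounded and Lipschitz in $(z,\zeta)$. They preserve $\omega_0$ and commute with each other. So the motion \eqref{dtds} from $-s$ to $0$, or from $0$ to $s$, is $\exp(jH_{\Theta(s,\omega_0)})+O(\eps^3)$. In particular $\Psi_{jj}=\widetilde\Psi_{jj}+O(\eps^3)$. If $\delta>\eps^{3/8}$, then $\widetilde T=O(\eps^\infty)$ and we are done. Otherwise we examine the hop.

A symmetric hop joins the ends of a segment on which $t,q,\tau$ are constant and $p$ moves in the direction $\nabla\beta$. This is an integral curve of $H_\beta$ inside $\{\beta=0\}$, where $H_{m\beta}=mH_\beta$. In the coordinates $\kappa_0$, the segment therefore lies in $\{s=0\}$, and $(z,\zeta)$ is constant on it. Since $\kappa=\kappa_0+O(\delta^2)$, it follows that
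\[
\Psi_{-j,j}=\widetilde\Psi_{-j,j}+O(\delta^2+\eps^3).
\]

The segment has length $O(\delta)$, and $\ell$ takes the opposite values $\pm g/2$ at its ends. So $\ell$ vanishes within $O(\delta^2)$ of the midpoint. At that zero, $\sigma=s=0$ in the coordinates $\kappa_0$, and $m^2=(p\cdot\nabla\beta)^{-1}$. As $g=2\delta\gamma$ on $S$, formula \eqref{clnf} gives
\[
\omega_0^2=\frac{g^2}{4\,\bar p\cdot\nabla\beta}+O(\delta^4).
\]
The errors in the probability and in the weighted end point are thus bounded by a constant times
\[
\eps+\big(\delta^4/\eps+\delta^2\big)e^{-2c_0\delta^2/\eps}\lesssim\eps .
\]

For the rule \eqref{ruleFL}, the new point differs from the symmetric one by $O(\delta)$. Moreover $|\det(p\cdot\nabla V_0)|^{1/2}=\bar p\cdot\nabla\beta+O(\delta)$. The additional error is $\lesssim(\delta^3/\eps+\delta)e^{-2c_0\delta^2/\eps}\lesssim\delta e^{-c_0\delta^2/\eps}$.
\end{proof}

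\subsection{The transitions}
We now drop the restriction $\delta\le\eps^\nu$.

\begin{proposition}\label{trans}
Let $(t_*,\rho_*)$ be a transversal point whose incoming branch of mode $-j$ is empty, and let $t_\pm=t_*\pm h$ with $h$ small. Let $a$ be bounded and supported close to the position at time $t_+$ of the outgoing branch of mode $k$. Then
\[
\la\op(a\Pi^k)\psi_{t_+},\psi_{t_+}\ra=\la\op(w\,(a\circ\Psi)\,\Pi^j)\psi_{t_-},\psi_{t_-}\ra+O(\eta),
\]
where $\Psi$ and $w$ are the end point map and the probability of the passage from mode $j$ at time $t_-$ to mode $k$ at time $t_+$.
\end{proposition}

\begin{proof}
If $\delta\ge\eps^\nu$, there are no hops and Proposition~\ref{adiab} applies across $S$. For $k=j$ this is the claim. For $k=-j$ it moves the observable to the empty branch, and both sides are $O(\eps)$. So let $\delta<\eps^\nu$.

\emph{Restriction to the sheets.} Let $Q$ be a Hermitian symbol supported away from $S$, and suppose that $\Pi^iQ\Pi^i$ vanishes on $\Sigma^i$ for $i=\pm$. Then $Q=Q'P_0+P_0Q''$. Indeed, the diagonal blocks are divisible by $\tau+\Lambda^i$, and $\Pi^+Q\Pi^-=g^{-1}[P_0,\Pi^+Q\Pi^-]$. Since $P\psi=0$,
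\begin{equation}\label{sheet}
\la\op(Q)\psi,\psi\ra_{L^2_{t,q}}=O(\eps).
\end{equation}
This also applies to symbols that are independent of large $\tau$. The same holds for $v$ and $L_{\omega_0}$ away from $s=0$.

\emph{From fixed $t$ to fixed $s$.} Extend $a$ to a function $f$ on the outgoing part of $\Sigma^k$, constant along trajectories, and write $f_s(z,\zeta)=f(s,z,\zeta)$. Let $\vartheta_0\in C_c^\infty((s_0,2s_0))$ have integral one. Choose a scalar symbol $b$, supported near the branch, with $b|Ae|^2=\vartheta_0(s)f$ on $\Sigma^k$. We compute $\la\op(b)\psi,\psi\ra$ in two ways.

First, by \eqref{sheet} we may replace $b$ by $b|_{\tau=-\Lambda^k}\Pi^k$, and Proposition~\ref{adiab} transports each time slice to $t_+$. The resulting symbol is $\int b\,dt$, taken along trajectories. By \eqref{dtds} it equals $a$ up to $O(\eps^3)$ pointwise, which suffices by \eqref{CV}.

Second, by \eqref{qnf} and Lemma~\ref{exact} we may pass to $v$ and the symbol $(bA^TA)\circ\kappa$. By \eqref{sheet} for $v$, this symbol may be replaced by $\vartheta_0f_s\widetilde\Pi^k$. Hence
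\begin{equation}\label{flux}
\la\op(a\Pi^k)\psi_{t_+},\psi_{t_+}\ra=\int\vartheta_0(s)\la\op(f_s\widetilde\Pi^k(s))v(s),v(s)\ra\,ds+O(\eps).
\end{equation}
In the same way, the right-hand side of the proposition equals
\begin{equation}\label{fluxin}
\int\vartheta_0(s)\big\la\op\big(w_{kj}\,(f_s\circ\Psi_{kj})\,\widetilde\Pi^j(-s)\big)v(-s),v(-s)\big\ra\,ds+O(\eps).
\end{equation}

\emph{The empty branch.} Let $b$ be a scalar symbol supported near the incoming branch in $\Sigma^{-j}$. Writing $b=b\Pi^{-j}+b(\tau+\Lambda^j)^{-1}\Pi^jP_0$, we see that $\op(b)\psi=O(\eps)$. So $v=O(\eps)$ microlocally near the corresponding branch of the model. Away from the sheet of mode $-j$, the projector $\widetilde\Pi^{-j}$ is a left multiple of $L_{\omega_0}$. It follows that
\[
\op\big(\tilde c\,\widetilde\Pi^{-j}(-s)\big)v(-s)=O(\eps)
\]
in $L^2$ over $s_0\le s\le2s_0$, for a cut-off $\tilde c(z,\zeta)$ equal to $1$ near $0$.

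\emph{Conclusion.} Insert $v(s)=\UU v(-s)$ in \eqref{flux}. By \eqref{pseudo} and the previous step, we may replace $v(-s)$ by $\Pi_{in}v(-s)$ at a cost $O(\eps)$. Proposition~\ref{LZ} then gives \eqref{fluxin} with $\widetilde w_{kj},\widetilde\Psi_{kj}$ in place of $w_{kj},\Psi_{kj}$. Both symbols are bounded, so Lemma~\ref{compare} and \eqref{CV} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We must show that
\begin{equation}\label{goal}
\la\widehat a\psi_t,\psi_t\ra=\la\widehat{\chi^2\LL^ta}\,\psi^\circ,\psi^\circ\ra+O(\eta).
\end{equation}
By a partition of unity, we may assume that $a$ is supported in a small neighbourhood of a point $(\rho,k)\in M$. Let $t_\infty$ be the limit of $t$. Note that $a\Pi^k$ is bounded, since $a$ is flat over $S$ and the derivatives of order $n$ of $\Pi^k$ are $\lesssim g^{-n}$.

\subsubsection*{Points not on a path} If $(t_\infty,\rho,k)\notin\RR$, the left-hand side of \eqref{goal} is $O(\eps)$ by Proposition~\ref{loc}. By Lemma~\ref{class}(a), $\LL^ta$ vanishes on $K$.

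\subsubsection*{Points on a path, away from $S$} Follow a path through $(t_\infty,\rho,k)$ backwards. At each crossing, (H2) shows that the other incoming branch is not in $\RR$. So the path is unique, and these other branches are empty by Proposition~\ref{loc}. Applying Propositions~\ref{adiab} and~\ref{trans} alternately, finitely many times, we obtain
\[
\la\widehat a\psi_t,\psi_t\ra=\la\op(w\,(a\circ\Psi)\,\Pi^j)\psi_0,\psi_0\ra+O(\eta).
\]
Here $j$ is the initial mode of the path, and $\Psi$ and $w$ are the end point map and the probability for its sequence of modes. By uniqueness and Lemma~\ref{class}(a), no other trajectories from $K$ reach the support of $a$. Hence $\LL^ta=w\,a\circ\Psi$ on $K$. This symbol is bounded and $\psi_0=\widehat\chi\psi^\circ$, so \eqref{goal} follows.

We have now proved \eqref{goal} for all observables supported away from $S$.

\subsubsection*{Points on a path, over $S$} Such a point is transversal. Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $a^\pm=a\,\theta(\pm\beta/\eps^\nu)$. By flatness and Lemma~\ref{class}(c), the symbols $a^\pm$ are bounded, and $a-a^+-a^-$ contributes $O(\eps^\infty)$ to both sides of \eqref{goal}.

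Fix a small $h>0$, and put $\tilde a^\pm=a^\pm\circ\Phi_k^{\mp h}$. These symbols are supported away from $S$, and they are bounded for the same reasons. On the intervening trajectories $|\beta|$ increases, so that $g\ge\eps^\nu$. By Proposition~\ref{adiab}, the expectation of $a^\pm$ at time $t$ equals that of $\tilde a^\pm$ at time $t\pm h$, up to $O(\eps)$. These trajectories do not meet $S$, so $\LL^ta^\pm=\LL^{t\pm h}\tilde a^\pm$ on $K$. The previous case applies, and the proof is complete. \qed

\subsection{Proof of Theorem~\ref{avg}}
We use the norm $|Q|_*$ and formulas \eqref{comm}--\eqref{first} of the appendix.

\subsubsection*{The mass near $S$} Let $\sqrt\eps\le r\ll1$, and let $c$ be a real cut-off supported near a transversal point. Take $\theta_1$ with $\theta_1'=\theta_2^2$, where $\theta_2\in C_c^\infty(\R)$ equals $1$ on a large interval around $0$. Apply \eqref{comm} to the scalar symbol $\theta_1(\beta/r)c^2/(p\cdot\nabla\beta)$ and integrate in time. Since
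\[
\op\big(\theta_2(\beta/r)^2c^2\big)=\op(c)\,\theta_2(\beta/r)^2\,\op(c)+O(\eps/r),
\]
we get $\int_0^T\|\theta_2(\beta/r)\op(c)\psi_t\|^2dt\lesssim r$.

All points of $Y$ over $S$ are transversal. By Proposition~\ref{loc} and a partition of unity, the time integral of the mass of $\psi_t$ within distance $O(r)$ of $S$ is therefore $O(r)$, on any fixed compact set. The kernel bound of the appendix then gives
\begin{equation}\label{mass}
\int_0^T|\la\op(Q)\psi_t,\psi_t\ra|\,dt\lesssim r\sup_t|Q(t)|_*\qquad\text{if $Q$ is supported in }\{|\beta|\le2r\}.
\end{equation}

\subsubsection*{Decomposition} By a partition of unity, we replace $\vartheta a$ by a symbol $b(t,\rho)$ on one mode $k$, supported near a point $(t_*,\rho_*)$. If $\rho_*$ is not over $S$, Theorem~\ref{main} applies. Otherwise write
\[
b=b^++b^-+b^0,\qquad b^\pm=b\,\theta(\pm\beta/\sqrt\eps).
\]
By \eqref{mass}, $b^0$ contributes $O(\sqrt\eps)$ to the quantum expectation.

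Suppose that the point is not in $\RR$. Then the classical term vanishes. The symbols $b^\pm\Pi^k$ lose $\eps^{-1/2}$ per $q$-derivative and nothing per $p$-derivative, so their quantizations are microlocalized in their supports. They contribute $O(\eps)$ by Proposition~\ref{loc}.

Suppose now that the point is in $\RR$, and hence transversal. In $\int\LL^tb^0(t)\,dt$, use $x=\beta$ as the variable of integration. The interval has length $O(\sqrt\eps)$, and by \eqref{uflow} the integrand is a bounded symbol in the initial point. So this term is $O(\sqrt\eps)$ too.

\subsubsection*{The terms $b^\pm$} Fix a small $h$, and take the support of $b$ small compared with $h$. For $t\le t_*+h$, put
\[
c(t)=\int_{t_*-h}^tb^+(t')\circ\Phi_k^{t'-t}\,dt' .
\]
Then $\partial_tc+\{\Lambda^k,c\}=b^+$, and $c$ is supported in $\{\beta\ge\sqrt\eps\}$. Integrate again in the variable $x$. The cut-off $\theta$ then depends only on the variable of integration, and \eqref{uflow} gives
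\[
|\partial_p^nc|\lesssim\beta,\qquad|\partial_p^n\nabla_{t,q}c|\lesssim1\qquad\text{for all }n .
\]
It also shows that $c(t_*+h)$ is a bounded symbol supported away from $S$.

Since $g\ge2\beta$, the symbols $Q_1$ and $B$ in \eqref{first} satisfy $|\partial_p^nQ_1|\lesssim\beta^{-1}$ and $|\partial_p^nB|\lesssim\beta^{-2}$. Decompose $B$ dyadically in $\beta$ and apply \eqref{mass}. The term $\eps B$ contributes at most a constant times
\[
\eps\sum_{r=2^n\sqrt\eps,\ n\ge0}r^{-2}\cdot r\lesssim\sqrt\eps .
\]
Integrating \eqref{first} therefore yields
\[
\int\la\op(b^+\Pi^k)\psi_t,\psi_t\ra\,dt=\la\op(c(t_*+h)\Pi^k)\psi_{t_*+h},\psi_{t_*+h}\ra+O(\sqrt\eps).
\]
We apply Theorem~\ref{main} to the right-hand side, noting that $\LL^{t_*+h}c(t_*+h)=\int\LL^tb^+(t)\,dt$ on $K$. The term $b^-$ is treated in the same way, with time reversed and $t_*-h$ in place of $t_*+h$. \qed

\section{Three examples}\label{sec:ex}

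We prove Theorem~\ref{sharp}. Let $\psi_0$ be the normalized Gaussian wave packet centred at $(q,p)=(-\frac32,1)$, multiplied by a unit eigenvector for $\lambda^+$. Let $K$ be a small neighbourhood of $(-\frac32,1,+)$, with $\chi=1$ near that point. Then $\psi_0=\widehat\chi\psi_0+O(\eps^\infty)$, and $(w^\eps(\psi_0),f)=f(-\frac32,1,+)+O(\eps)$ for bounded $f$.

For $\delta=0$, the central trajectory meets $S=\{0\}$ at time $1$ with momentum $2$. At time $2$ its two continuations are at $(\frac32,1,+)$ and $(\frac52,3,-)$. Conditions (H1) and (H2) hold with $T=\frac52$. Take $a_-=0$, and let $a_+$ be a cut-off near $(\frac32,1)$, equal to $1$ near the points reached from $K$ on the upper mode at times close to $2$.

\subsection{The rate $\sqrt\eps$}
Let $\varsigma=0$ and $\delta=\sqrt\eps$. The central trajectory reaches $S$ with momentum $p=2+O(\delta)$. There $g=2\delta$ and $\bar p=p+\delta/p+O(\delta^2)$. Hence
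\[
T_\eps-T^\FL_\eps=e^{-\pi/\bar p}-e^{-\pi/p}=\tfrac\pi8e^{-\pi/2}\sqrt\eps+O(\eps).
\]
For $t$ near $2$, the two semigroups predict $1-T_\eps$ and $1-T_\eps^\FL$. The first value is correct up to $O(\eps)$ by \eqref{est1}. This proves (1).

\subsection{The rate $\eps$}
Let $\varsigma'(0)\neq0$ and $\delta=\eps^2$. The prediction is $1-T_\eps=O(\eps^3)$. However, the rotation of the eigenvectors causes a transition of amplitude $\sqrt\eps$. This effect is known for smooth crossings \cite{Hag,FLR}, and we recover it from the normal form.

The symbol of $R^TPR$ contains the term $-i\eps p\,R^TR'$. The scalar factor $m^{1/2}$ and the operator $F$ add nothing at order $\eps$. So in Proposition~\ref{nf} we have $|\omega_1|=m|p\,\varsigma'|+o(1)$ at the origin, and we may extend $\omega_1$ so that $G/\eps$ is elliptic. By \eqref{scalarLZ} and \eqref{blocks}, the off-diagonal blocks of $\UU$ are then bounded below by $c_0\sqrt\eps$.

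The incoming branch of mode $-$ is empty. By the incoming version of \eqref{flux}, the branch of mode $+$ carries a microlocal norm bounded below. Moreover $[\op(c),\UU]=O(\eps)$ by \eqref{pseudo}. Therefore $\op(c\widetilde\Pi^+(s))v(s)$ has norm $\gtrsim\sqrt\eps$ in $L^2$ over $[s_0,2s_0]$, for every cut-off $c$ equal to $1$ near $0$.

It follows that $\|\widehat a\psi_2\|\gtrsim\sqrt\eps$. Indeed, a bound $o(\sqrt\eps)$ along a subsequence would pass to the whole outgoing branch by Proposition~\ref{adiab}. It would then pass to $v$, as in the step on the empty branch in Proposition~\ref{trans}, a contradiction.

Finally, $\widehat a^{\,2}-\widehat a$ is microlocalized in the support of $\nabla a_+$, which consists of empty points. Hence $\la\widehat a\psi_2,\psi_2\ra=\|\widehat a\psi_2\|^2+O(\eps^2)\gtrsim\eps$. This proves (2).

\subsection{Simultaneous arrival}
Let $\varsigma=0$, $\delta=\sqrt\eps$ and $T_0=e^{-\pi/2}$, and take $\overline{\psi_2}$ as the new initial datum. By Proposition~\ref{loc}, it is localized up to $O(\eps)$ near $(\frac32,-1,+)$ and $(\frac52,-3,-)$. By Theorem~\ref{main}, its diagonal Wigner transform tends to point masses $1-T_0$ and $T_0$ at these points. Both trajectories reach $(q,p)=(0,-2)$ at time $1$, so (H1) holds and (H2) fails.

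At time $2$, both semigroups predict the upper population $(1-T_0)^2+T_0^2+o(1)$, which stays below $1$. But $H$ is real, so $U(2)\overline{\psi_2}=\overline{\psi_0}$, and the true population is $1$. This proves (3). \qed

\appendix
\section{Proof of classical transport}

For a matrix symbol $Q$ supported in a fixed compact set, put $|Q|_*=\sum_{|n|\le d+4}\sup|\partial_p^nQ|$. The kernel of $\op(Q)$ is bounded by a constant times
\[
|Q|_*\,\eps^{-d}\big(1+|q-q'|/\eps\big)^{-d-4},
\]
and it vanishes unless $(q+q')/2$ lies under the support of $Q$. Schur's test gives $\|\op(Q)\|\lesssim|Q|_*$.

The commutator of $\op(Q)$ with the Laplacian is given exactly by the Poisson bracket. For the potential, expand $V(q)$ and $V(q')$ to second order at the midpoint. This yields
\begin{equation}\label{comm}
\partial_t\op(Q)+\tfrac i\eps[H,\op(Q)]=\op\big(\tfrac i\eps[V,Q]+\DD Q+i\eps\DD'Q\big)+O(\eps^2|Q|_*),
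\end{equation}
where $\DD'Q=-\frac18\sum_{k,l}[\partial_{q_k}\partial_{q_l}V,\partial_{p_k}\partial_{p_l}Q]$.

Call $B$ \emph{off-diagonal with respect to $V$} if $\Pi^\pm B\Pi^\pm=0$. For such $B$, the matrix $\mathcal I(B)=g^{-1}(\Pi^+B\Pi^--\Pi^-B\Pi^+)$ satisfies $[V,\mathcal I(B)]=B$.

Let $c$ be real, $f=\partial_tc+\{\Lambda^j,c\}$ and $Q_0=c\,\Pi^j$. Then
\begin{equation}\label{Q1}
\DD Q_0-f\Pi^j=\big(c\,p-\tfrac j2\,g\,\nabla_pc\big)\cdot\nabla\Pi^j
\end{equation}
is real symmetric and off-diagonal with respect to $V$. Let $Q_1$ be its image under $\mathcal I$, which is real and antisymmetric. For $Q=Q_0+i\eps Q_1$, formula \eqref{comm} becomes
\begin{equation}\label{first}
\partial_t\op(Q)+\tfrac i\eps[H,\op(Q)]=\op(f\Pi^j+i\eps B)+\eps^2\mathcal E,\qquad B=\DD Q_1+\DD'Q_0 .
\end{equation}
The norm of $\mathcal E$ is bounded by finitely many $p$-derivatives of $Q_0$ and $Q_1$.

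The matrix $B$ is real and antisymmetric. As the eigenvectors of $V$ are real, $B$ is off-diagonal with respect to $V$. Adding $-\eps^2\mathcal I(B)$ to $Q$ therefore removes the term $i\eps B$. The new remainder is $\eps^2$ times an expression in finitely many derivatives of $c$, $\Pi^j$ and $1/g$.

In Proposition~\ref{adiab} we have $f=0$, and we may take $a$ real. Suppose that $g\ge r$ on the support of $c$. By Lemma~\ref{class}(c), the remainder and the term $\eps^2\op(\mathcal I(B))$ are $O(\eps^2r^{-M})$, where $M$ depends only on $d$. We choose $\nu\in(0,\frac14)$ with $\nu M\le1$, so that both are $O(\eps)$ for $r\gtrsim\eps^\nu$. At the times $t_0$ and $t_1$, formula \eqref{Q1} and the assumption on $c/g^2$ give $|Q_1|_*=O(1)$. Integrating the derivative of $U(t)^*\op(Q(t))U(t)$ from $t_0$ to $t_1$ proves the proposition. \qed

\end{document}
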